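\documentclass[reqno,12pt,oneside]{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[top=3cm,bottom=2.5cm,left=2.5cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\crit}{\operatorname{Crit}}

\begin{document}

\title[Circle maps with an asymmetric critical point]{The Denjoy--Yoccoz theorem for circle maps with an asymmetric critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

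\begin{abstract}
Yoccoz proved that a circle homeomorphism with irrational rotation number and finitely many non-flat critical points is conjugate to a rotation, provided each critical point has the same order on its two sides. Kozlovski and van Strien raised the problem of what happens when the two orders differ. We prove that the conclusion still holds, for every irrational rotation number, when one critical point has arbitrary left and right orders greater than one. Any finite number of symmetric critical points and break points may be present as well. When one of the two orders equals one, we obtain the same conclusion for rotation numbers of bounded type. The classical real bounds are false for these maps, and we replace them by a comparison of two exponential rates.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the topological dynamics of circle homeomorphisms with finitely many critical points of finite order. The basic theorem here is Yoccoz's extension \cite{Y} of Denjoy's theorem \cite{D}: when the rotation number is irrational, such a map has no wandering intervals, so it is conjugate to a rotation. The finer theory starts from this fact. The real bounds \cite{H,Sw,EdF} make it quantitative, and the rigidity theorems of Estevez and Guarino \cite{EG} and of Gorbovickis and Yampolsky \cite{GY} concern the smoothness of the conjugacies that it provides.

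All these results assume that each critical point has the same order on its left and on its right. Without that assumption, even the existence of the conjugacy is in question. Kozlovski and van Strien \cite[Section 1]{KvS} point out that it is not known whether a circle homeomorphism with a critical point of two different orders can have a wandering interval, and give this problem as the reason for their interest in wandering intervals of asymmetric maps.

We solve the problem whenever both orders are greater than one, that is, whenever the derivative really vanishes at the point (Theorem \ref{thmA}). No arithmetic condition is imposed, and the map may have further symmetric critical points. We also settle the case in which one order equals one, for rotation numbers of bounded type (Theorem \ref{thmB}).

\subsection{Main result}
We consider orientation preserving circle homeomorphisms $f$ that are $C^2$, with positive derivative, outside a finite set $\crit(f)$. Each $c\in\crit(f)$ has a left order $d^-\geq1$ and a right order $d^+\geq1$. The model case is
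\begin{equation}\label{model}
f(x)-f(c)=\begin{cases}-|\phi_-(x)|^{d^-}&\text{for } x\leq c,\\ \phantom{-}|\phi_+(x)|^{d^+}&\text{for } x\geq c,\end{cases}
\end{equation}
where $\phi_\pm$ are $C^2$ diffeomorphisms vanishing at $c$. We call these maps \emph{multicritical circle maps}; the precise class is given in Definition \ref{defmulti}. The point $c$ is \emph{symmetric} if $d^-=d^+$, and \emph{asymmetric} otherwise. A break point is a symmetric point with $d^\pm=1$.

\begin{maintheorem}\label{thmA}
Let $f$ be a multicritical circle map with irrational rotation number $\rho$. Suppose that $f$ has at most one asymmetric critical point, and that both orders at that point are greater than one. Then $f$ has no wandering intervals, and it is topologically conjugate to the rotation by $\rho$.
\end{maintheorem}

For instance, for any $\alpha,\beta>1$ the theorem applies to each member of the family
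\[
x\longmapsto \omega+\frac{x^\alpha}{x^\alpha+(1-x)^\beta}\pmod 1,\qquad 0\leq x\leq1,
\]
that has irrational rotation number.

Some finiteness of the orders is needed. Hall \cite{Hall} constructed $C^\infty$ circle homeomorphisms with irrational rotation number, flat critical points and a wandering interval. Palmisano \cite{P} did the same with a single singular point, flat on one side and of order one on the other.

The closest earlier results concern interval maps. Kozlovski and van Strien \cite{KvS} excluded wandering intervals for asymmetric $S$-unimodal maps with period doubling combinatorics and smaller order equal to one. Olivares-Vinales and Shen \cite{OS} then proved that asymmetric unimodal maps have no wandering intervals. Earlier, Cui and Ding \cite{CD} had allowed different one-sided orders under a summability condition on the derivatives along the critical orbits. These theorems do not cover the homeomorphisms considered here, and we do not use them.

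Theorem \ref{thmA} cannot be reached through the usual real bounds, because these are false in the presence of an asymmetric point $c$. Indeed, the two atoms $I$, $I'$ of a dynamical partition that meet at $c$ have images which are again adjacent atoms. If $d^-\neq d^+$ and the atoms are small, the ratios $|I|/|I'|$ and $|f(I)|/|f(I')|$ cannot both be bounded away from zero and infinity.

\subsection{Order one and bounded combinatorics}
If one order equals one, the two rates compared in the proof of Theorem \ref{thmA} coincide. We show that a wandering interval then forces large partial quotients.

\begin{maintheorem}\label{thmB}
Let $f$ be a multicritical circle map with at most one asymmetric critical point, of arbitrary orders $d^\pm\geq1$. If the rotation number of $f$ is irrational of bounded type, then $f$ is topologically conjugate to a rotation.
\end{maintheorem}

The topological classification is therefore the same as in the symmetric case.

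\begin{corollary}
Two maps, each satisfying the hypotheses of Theorem \ref{thmA} or of Theorem \ref{thmB}, are conjugate by an orientation preserving homeomorphism if and only if they have the same rotation number.
\end{corollary}

\subsection{Strategy of the proof of Theorem \ref{thmA}}
Place the asymmetric point at $0$, with right order $\alpha$ and left order $\beta<\alpha$, and suppose that there is a wandering interval. The cross-ratio inequality survives, with one exception: it may fail when the wandering interval passes to the right of $0$, at a distance much smaller than its own length. The smallest interval argument of Herman \cite{H} and \'Swi\c{a}tek \cite{Sw} then shows that such passages must occur.

Starting from one of them, we follow the successive closest approaches $[u_i,v_i]$ to $0$ from the right, and we prove that
\[
\frac{u_{i+1}}{v_{i+1}}\lesssim\Big(\frac{u_i}{v_i}\Big)^{\alpha},\qquad v_{i+1}\gtrsim v_i^{\alpha/\beta}.
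\]
The first inequality comes from the power law on the right of $0$. The second comes from the power law on the left, together with the absence of periodic points. Hence $\log(v_i/u_i)$ grows at least like $\alpha^i$, while $\log(1/v_i)$ grows at most like $(\alpha/\beta)^i$. Since $v_{i+1}<u_i$, this is impossible for $\beta>1$.

The main work is to obtain these inequalities with no bound on the partial quotients and with no Koebe space on the left. That asymmetric maps have space on only one side was observed in \cite{KvS}. The use of cross-ratios along closest approaches goes back to \cite{Y,MMS}. The additional ingredients here are Lemma \ref{lemshort}, which brings the space on the right into a single fundamental domain, and the covering argument of Lemma \ref{lemcover}.

\subsection*{Brief summary}
Section \ref{secprel} fixes the class of maps and proves a one-sided cross-ratio inequality. In Section \ref{secred} the two inequalities above are stated as Theorem \ref{thmC}, and Theorem \ref{thmA} is deduced from them. Section \ref{secmargins} contains the distortion estimates along closest returns. Theorems \ref{thmC} and \ref{thmB} are proved in Section \ref{secproofs}.

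\section{Preliminaries}\label{secprel}

\subsection{Multicritical circle maps}
We write $S^1=\R/\Z$, and $Sp$ for the Schwarzian derivative of a map $p$.

\begin{definition}\label{defmulti}
A \emph{multicritical circle map} is an orientation preserving homeomorphism $f$ of $S^1$ which is $C^2$, with $Df>0$, outside a finite set $\crit(f)$, and which has the following property. For each $c\in\crit(f)$ there are numbers $d^\pm=d^\pm(c)\geq1$ and compact intervals $U^-$ and $U^+$, on the left and on the right of $c$ and with $c$ as an endpoint, such that on $U^\pm$:
\begin{enumerate}
\item $Df(x)/|x-c|^{d^\pm-1}$ is bounded away from zero and infinity;
\item $f=\psi\circ p\circ\phi$, where $\phi$ and $\psi$ are increasing $C^2$ diffeomorphisms between compact intervals, and $p$ is a homeomorphism which, away from $\phi(c)$, is $C^3$ with $Dp>0$ and $Sp\leq0$.
\end{enumerate}
\end{definition}

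The map $t\mapsto t^d$ has Schwarzian derivative $(1-d^2)/2t^2\leq 0$, so the definition includes \eqref{model} and the maps studied in \cite{EG}. It also includes critical points near which $f$ satisfies (1) and has non-positive Schwarzian derivative.

From now on $f$ has irrational rotation number $\rho$ and at most one asymmetric critical point. After conjugating by a rotation, and by a reflection if necessary, we may assume that this point is $0$ and that
\[
\alpha:=d^+(0)\ \geq\ \beta:=d^-(0).
\]
If there is no asymmetric point, we add $0$ to $\crit(f)$ if it is not already there, and then $\alpha=\beta$. The letter $C$ denotes positive constants that depend only on $f$ and may change from line to line.

\subsection{Combinatorics}\label{seccomb}
We use the same letter for $f$ and for a lift to $\R$, and we do not distinguish an arc from a convenient lift of it. Let $\pi:\R\to\R$ be the Poincar\'e semiconjugacy. It is continuous and non-decreasing, commutes with $x\mapsto x+1$, and satisfies $\pi\circ f=\pi+\rho$ and $\pi(0)=0$. For an interval $T$, we write $|T|$ for its Euclidean length and
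\[
\|T\|=|\pi(T)|
\]
for its \emph{combinatorial length}, which is invariant under $f$.

A \emph{gap} is a fibre of $\pi$ that is not a single point. The map $f$ has no wandering intervals, and is conjugate to the rotation, exactly when there are no gaps. The iterates of a gap are pairwise disjoint gaps, so their lengths have sum at most $1$. We call a gap \emph{regular} if neither it nor any of its forward iterates meets $\crit(f)$. Every gap has a regular forward iterate.

Let $\rho=[a_0,a_1,\dots]$ have convergents $p_n/q_n$, and put $\delta_n=|q_n\rho-p_n|$. Thus $q_{n+1}=a_nq_n+q_{n-1}$ and $\delta_{n+1}=\delta_{n-1}-a_n\delta_n$, and $q_n\rho-p_n$ is positive for even $n$. We need three standard facts about the rotation by $\rho$, for $n\geq1$; see \cite[Chapter I]{dMvS} and \cite{Kh}.

\begin{enumerate}
\item[(R1)] Any $q_{n+1}$ consecutive points of an orbit are at distance at least $\delta_n$ from one another.
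\item[(R2)] Any $3q_{n+1}$ consecutive points of an orbit meet every open arc of length $\delta_n$. Indeed, the first $q_n+q_{n+1}$ points cut the circle into arcs of lengths $\delta_n$ and $\delta_{n+1}$, and the next $q_{n+1}$ points subdivide all the longer arcs.
\item[(R3)] List the numbers $q_{n-1}+iq_n$, with $n\geq2$ even and $0\leq i\leq a_n$, as $m_1<m_2<\cdots$. These are the closest returns from the left. We have $m_k\rho\equiv-\gamma_k\pmod1$ with $\gamma_k\searrow0$, and for $k\geq2$
\begin{equation}\label{eqreturn}
i\rho\notin(-\gamma_{k-1},0)\pmod 1\qquad\text{for all } 0<i<m_k .
\end{equation}
For each $k\geq2$ there is an even number $n=n(k)$, non-decreasing in $k$, such that
\begin{equation}\label{eqlevels}
m_k=m_{k-1}+q_n\leq q_{n+1},\qquad \delta_{n+1}\leq\gamma_k=\gamma_{k-1}-\delta_n,\qquad \gamma_{k-1}\leq\delta_{n-1}.
\end{equation}
\end{enumerate}

For even $n$ let $G_n=f^{q_n}-p_n$, so that $\pi\circ G_n=\pi+\delta_n$. Let $F_k$ be the lift of $f^{m_k}$ with $\pi\circ F_k=\pi-\gamma_k$. Then $F_k=G_{n(k)}\circ F_{k-1}$, and
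\begin{equation}\label{eqnofixed}
F_k(x)<x<G_n(x)\qquad\text{for all } x\in\R .
\end{equation}

\subsection{A one-sided cross-ratio inequality}
A \emph{left} (or \emph{right}) \emph{margin} of a compact interval $K$ is a non-degenerate compact interval $M$ adjacent to $K$ on the left (or right). We set
\[
\lambda(K,M)=\log\Big(1+\frac{|K|}{|M|}\Big).
\]
If $M^-$ and $M^+$ are a left and a right margin, and $T=M^-\cup K\cup M^+=[t_1,t_2]$, then the hyperbolic length of $K$ in $T$ is
\[
\ell(K,T)=\lambda(K,M^-)+\lambda(K,M^+)=\int_K\varrho_T(x)\,dx,\qquad \varrho_T(x)=\frac1{x-t_1}+\frac1{t_2-x}.
\]

\begin{lemma}\label{lemonestep}
Let $T=M^-\cup K\cup M^+$ be as above, with $|T|<1$ and $K\cap\crit(f)=\emptyset$.
\begin{enumerate}
\item If the interior of $T$ contains no critical point, then $\ell(fK,fT)\geq\ell(K,T)-C|K|$.
\item We have $\lambda(fK,fM)\geq\lambda(K,M)-C$ for $M=M^+$. The same holds for $M=M^-$, unless $0$ lies in the interior of $M^-$.
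\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is a standard estimate (compare \cite[Chapter IV]{dMvS}). It is enough to show that
\begin{equation}\label{eqinf}
Df(x)\,\varrho_{fT}(f(x))\geq\varrho_T(x)-C\qquad\text{for } x\in K.
\end{equation}
For a $C^2$ diffeomorphism of a compact interval, this inequality follows from Taylor's formula. For a map with non-positive Schwarzian derivative it holds with $C=0$. Since $Df$ is bounded, Definition \ref{defmulti} therefore gives an $\varepsilon>0$ such that \eqref{eqinf} holds whenever $|T|\leq2\varepsilon$. In general, apply it to $T'=T\cap[x-\varepsilon,x+\varepsilon]$. We have $\varrho_T(x)\leq\varrho_{T'}(x)$, and $\varrho_{fT'}(f(x))\leq\varrho_{fT}(f(x))+C$ because $f^{-1}$ is uniformly continuous. This proves \eqref{eqinf}.

For part (2) we may assume that $|M|\leq|K|$, since otherwise $\lambda(K,M)\leq\log2$. It then suffices to prove that
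\[
\sup_M Df\leq C\,|fK|/|K|.
\]
This is clear if $|K|$ is bounded below, or if $K$ is at a definite distance from $\crit(f)$. Otherwise $K\cup M$ lies in the neighbourhood $U^-\cup U^+$ of a single critical point $c$. Let $d$ be the order of $c$ on the side of $K$, and let $r$ be the distance from $c$ to the far endpoint of $K$. Then $|fK|/|K|\geq C^{-1}r^{d-1}$, and $M$ lies within distance $2r$ of $c$. So the estimate holds provided that the order is at least $d$ on each side of $c$ that $M$ meets. As $\alpha\geq\beta$, this can fail only if $c=0$, the interval $K$ is on the right of $0$, and $M$ crosses $0$.
\end{proof}

\begin{lemma}[Cross-ratio inequality]\label{lemcr}
Let $K$ be a regular gap, and let $T=M^-\cup K\cup M^+$. Suppose that $\|T\|\leq3\delta_n<1$ and $j\leq3q_{n+1}$ for some $n\geq 1$. Then
\[
\ell(f^jK,f^jT)\ \geq\ \ell(K,T)-C-\sum_{i\in E}\lambda(f^iK,f^iM^-),
\]
where $E$ is the set of $0\leq i<j$ such that $0$ lies in the interior of $f^iM^-$. Moreover $\#E\leq12$.
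\end{lemma}

\begin{proof}
By (R1), each point of the circle belongs to at most $12$ of the arcs $f^iT$ with $0\leq i<j$. So there are at most $12\,\#\crit(f)$ steps at which $f^iT$ contains a critical point. At these steps we apply Lemma \ref{lemonestep}(2) to the two margins, except that for $i\in E$ we only use $\lambda(f^{i+1}K,f^{i+1}M^-)\geq0$. At all other steps we apply Lemma \ref{lemonestep}(1), and the errors add up to at most $C\sum_i|f^iK|\leq C$.
\end{proof}

Note that the right margin is allowed to cross every critical point, including $0$.

\section{A reduction of Theorem \ref{thmA}}\label{secred}

For the rest of the paper we suppose that $f$ has a gap. We fix a regular gap $J$, and write $J_j=f^j(J)$ for $j\geq0$.

\begin{definition}
An iterate $K=J_j$ is \emph{$\eta$-deep} if $K=[u,v]$ with $0<u\leq\eta v$ and $v\leq\eta$.
\end{definition}

\begin{maintheorem}\label{thmC}
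There are $\eta_0>0$ and $C>1$ with the following property. Let $K=[u,v]$ be an $\eta_0$-deep iterate of $J$, and let $K'=[u',v']$ be the first iterate of $K$ contained in $(0,u)$. Then
\[
\frac{u'}{v'}\leq C\Big(\frac uv\Big)^{\alpha}\qquad\text{and}\qquad v'\geq C^{-1}v^{\alpha/\beta}.
\]
\end{maintheorem}

In order to apply Theorem \ref{thmC} we need a first deep iterate.

\begin{lemma}\label{lemdeep}
For every $\eta>0$, the gap $J$ has an $\eta$-deep iterate.
\end{lemma}

\begin{proof}
Let $n$ be large and even, let $G=G_n$, and let $x$ minimize $G(x)-x$. By (R2), there is $0\leq j<3q_{n+1}$ with $J_j\subset(x,G(x))$. The two margins of $J_j$ in $T'=[G^{-1}(x),G^2(x)]$ each have length at least $G(x)-x\geq|J_j|$. Hence $\ell(J_j,T')\leq2\log2$.

Write $T=f^{-j}(T')=M^-\cup J\cup M^+$, and note that $\|T\|=3\delta_n$. Since $J$ is a whole fibre of $\pi$, the lengths $|M^\pm|$ tend to zero as $n\to\infty$, so $\ell(J,T)\to\infty$. By Lemma \ref{lemcr}, for large $n$ there is an index $i=i(n)$ such that $0\in f^iM^-$, and $|f^iM^-|/|J_i|\to0$.

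Thus $J_i=[u,v]$ with $u>0$ and $u/|J_i|\to0$. Each fixed iterate of $J$ is at positive distance from $0$, so $i(n)\to\infty$. Therefore $|J_i|\to0$, and both $u/v$ and $v$ tend to zero.
\end{proof}

We now deduce Theorem \ref{thmA} from Theorem \ref{thmC}. Let $K_0=[u_0,v_0]$ be an $\eta$-deep iterate, with $\eta\leq\eta_0$ very small. If $\alpha=\beta$, Theorem \ref{thmC} gives $C^{-1}v_0\leq v_0'<u_0\leq\eta v_0$, which is absurd.

So let $\alpha>\beta\geq1$. Since $\alpha>1$ and $\eta$ is small, Theorem \ref{thmC} shows that $K'$ is $\eta$-deep whenever $K$ is. We may therefore define $K_{i+1}=K_i'=[u_{i+1},v_{i+1}]$ for all $i\geq0$. Put
\[
h_i=\log(v_i/u_i),\qquad s_i=\log(1/v_i).
\]
Theorem \ref{thmC} says that $h_{i+1}\geq\alpha h_i-C$ and $s_{i+1}\leq(\alpha/\beta)s_i+C$. As $h_0$ is large, we obtain
\begin{equation}\label{eqrates}
h_i\geq\alpha^i,\qquad s_{i+1}\leq\frac\alpha\beta\,s_i+C\qquad\text{for all } i\geq0.
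\end{equation}
In particular $s_i=O\big((\alpha/\beta)^i\big)$. On the other hand $v_{i+1}<u_i$, so $s_{i+1}>h_i\geq\alpha^i$. If $\beta>1$, this is a contradiction. Hence Theorem \ref{thmC} implies Theorem \ref{thmA}.

\section{Margins along closest returns}\label{secmargins}

Fix $k_0\geq3$ such that $3\delta_{n(k)-1}<1$ for all $k\geq k_0$. Let $\eta_0\leq1/2$ be so small that $\|[-\eta_0,\eta_0]\|<\gamma_{k_0}$ and that $[-\eta_0,\eta_0]$ is contained in the neighbourhood $U^-\cup U^+$ of $0$. In this section $K=[u,v]$ is an $\eta_0$-deep iterate of $J$.

\subsection{The left returns of $K$}
Put $\theta=\pi(K)>0$ and
\[
L_k=F_k(K),\qquad\text{so that}\qquad \pi(L_k)=\theta-\gamma_k .
\]
These are regular gaps, ordered from left to right, and none of them contains $0$. Let $\kappa$ be the first index with $\gamma_\kappa<\theta$. Then $L_k$ is on the left of $0$ for $k<\kappa$, and $\gamma_{\kappa-1}>\theta$. By \eqref{eqreturn}, $L_\kappa=K'$ is the first iterate of $K$ between $0$ and $K$. If $L_k\subset[-v,v]$, then $\gamma_k\leq\|[-v,v]\|$, so $k>k_0$. In particular $\kappa>k_0$.

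For $k_0\leq k\leq\kappa$ and $n=n(k)$, we consider one left margin and two right margins of $L_k$:
\[
M_k=[\min L_{k-1},\,\min L_k],\qquad V_k=[\max L_k,\,G_n(\max L_k)],\qquad W_k=[\max L_k,\,v].
\]
Their combinatorial lengths are $\|M_k\|=\|V_k\|=\delta_n$ and $\|W_k\|=\gamma_k$. The margin $W_k$ contains $K$, so it provides Euclidean space. However, its pull-backs may overlap many times when $a_n$ is large. The pull-backs of $V_k$ have bounded overlap, but we do not yet know its Euclidean length.

\begin{lemma}\label{lemfree}
If $k_0\leq k\leq\kappa$ and $0<i<m_k$, then $0\notin f^{-i}(M_k)$.
\end{lemma}

\begin{proof}
Otherwise, modulo $1$, the point $i\rho$ lies in $\pi(M_k)=[\theta-\gamma_{k-1},\theta-\gamma_k]$. By \eqref{eqreturn} it cannot lie in the negative part of this interval. So $k=\kappa$ and $i\rho\in(0,\theta-\gamma_\kappa]$. But then $(m_\kappa-i)\rho\in[-\theta,-\gamma_\kappa)\subset(-\gamma_{\kappa-1},0)$, again contradicting \eqref{eqreturn}.
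\end{proof}

\subsection{Space in one fundamental domain}

\begin{lemma}\label{lemshort}
For $k_0\leq k<\kappa$ we have $\lambda(L_k,V_k)\leq\lambda(L_k,W_k)+C$.
\end{lemma}

\begin{proof}
Let $n=n(k)$, $G=G_n$, $y=\max L_k$ and $t=|V_k|$, so that $G(y)=y+t$. It is enough to prove that $t\geq C^{-1}\min\{|L_k|,|W_k|\}$. We may thus assume that $2t\leq\min\{|L_k|,|W_k|\}$. Consider
\[
T=M_k\cup L_k\cup[y,y+2t].
\]
Since $[y,y+2t]\subset W_k$, we have $\|T\|\leq\gamma_{k-1}\leq\delta_{n-1}$. Also $\pi(M_k)\subset(-\delta_{n-1},0)$, so by (R1) none of the arcs $f^i(M_k)$ with $0\leq i<q_n$ contains $0$. Lemma \ref{lemcr}, applied with $n-1$ in place of $n$, gives
\[
\log\Big(1+\frac{|L_k|}{2t}\Big)\leq\ell(L_k,T)\leq\ell(GL_k,GT)+C.
\]
Now $G(L_k)\subset V_k$ has length at most $t$. Its left margin $G(M_k)$ contains $L_k$, because $G(L_{k-1})=L_k$. Its right margin $G([y,y+2t])$ contains $[y+t,y+2t]$, by \eqref{eqnofixed}. Both margins therefore have length at least $t$, so $\ell(GL_k,GT)\leq2\log2$. We conclude that $t\geq C^{-1}|L_k|$.
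\end{proof}

\subsection{Transport of left margins}

\begin{lemma}\label{lemtransport}
Let $k_0\leq k\leq\kappa$, and let $M\subset M_k$ be a left margin of $L_k$. Then
\[
\lambda(L_k,M)+\lambda(L_k,W_k)\ \geq\ \lambda\big(fK,\,f(F_k^{-1}M)\big)-C.
\]
\end{lemma}

\begin{proof}
Let $n=n(k)$, and suppose first that $k<\kappa$. We apply Lemma \ref{lemcr} to the gap $fK$, with margins $f(F_k^{-1}M)$ and $f(F_k^{-1}V_k)$, and with $j=m_k-1\leq q_{n+1}$. The total combinatorial length is at most $2\delta_n$, and the set $E$ is empty by Lemma \ref{lemfree}. This gives the desired inequality with $V_k$ in place of $W_k$, and Lemma \ref{lemshort} finishes the proof in this case.

Now let $k=\kappa$ and $G=G_n$. The interval $M'=G^{-1}(M)$ is a left margin of $L_{\kappa-1}$. It is contained in $M_{\kappa-1}$, because $n(\kappa-1)\leq n$ and hence $G_{n(\kappa-1)}\geq G$ pointwise. We apply Lemma \ref{lemcr}, with $n-1$ in place of $n$, to the gap $L_{\kappa-1}$, with margins $M'$ and $W_{\kappa-1}$, and with $j=q_n$. The total combinatorial length is at most $\delta_n+\gamma_{\kappa-1}\leq2\delta_{n-1}$. The set $E$ is empty by Lemma \ref{lemfree}, since $q_n<m_\kappa$. Finally $G(W_{\kappa-1})\supset W_\kappa$ by \eqref{eqnofixed}. Therefore
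\[
\lambda(L_\kappa,M)+\lambda(L_\kappa,W_\kappa)\geq\lambda(L_{\kappa-1},M')+\lambda(L_{\kappa-1},W_{\kappa-1})-C.
\]
As $F_{\kappa-1}^{-1}M'=F_\kappa^{-1}M$, the first case completes the proof.
\end{proof}

For $0\leq z\leq v$, define
\[
\tau(z)=\frac{z^\beta+u^\alpha}{v^\alpha}.
\]

\begin{proposition}[Key estimate]\label{propkey}
There is $\tau_0>0$, depending only on $f$, with the following property. Let $k\leq\kappa$ be such that $L_k\subset[-v,v]$, and let $M\subset M_k$ be a left margin of $L_k$. If $F_k^{-1}(M)\subset[-z,u]$ for some $0\leq z\leq v$ with $\tau(z)\leq\tau_0$, then
\[
|M|\leq C\,\tau(z)\,|L_k|.
\]
\end{proposition}

\begin{proof}
If $k<\kappa$, then $|W_k|\geq v\geq|L_k|$. If $k=\kappa$, then $|W_k|\geq|K|\geq u\geq|L_k|$. In both cases $\lambda(L_k,W_k)\leq\log2$. The power laws at $0$ give
\[
|fK|\geq C^{-1}v^\alpha,\qquad |f([-z,u])|\leq C(z^\beta+u^\alpha).
\]
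So Lemma \ref{lemtransport} yields $1+|L_k|/|M|\geq C^{-1}/\tau(z)$. When $\tau(z)$ is small, this is the assertion.
\end{proof}

\section{Proofs of Theorems \ref{thmC} and \ref{thmB}}\label{secproofs}

We keep the notation of Section \ref{secmargins}. The next lemma limits how close to $0$ the orbit of $K$ can come, up to and including the time of $K'$. An individual margin $M_k$ may be very short, so we use all of them together.

\begin{lemma}\label{lemcover}
If $\eta_0$ is small enough, the following holds. Let $k\leq\kappa$ and $0<z\leq v$, and suppose that $L_k\subset[-z/2,z/2]$. Then $z^\beta\geq C^{-1}v^\alpha$.
\end{lemma}

\begin{proof}
Let $k_1\leq k$ be the first index with $\min L_{k_1}>-z$. For $k_1\leq i\leq k$, the gaps $L_i$ are pairwise disjoint and contained in $[-z,z]$. Their left margins
\[
N_i=M_i\cap[-z,\infty)
\]
cover $[-z,\min L_k]$, and hence cover $[-z,-z/2]$. By \eqref{eqnofixed} we have $F_i^{-1}(-z)>-z$, so $F_i^{-1}(N_i)\subset[-z,u]$. If $\tau(z)\leq\tau_0$, Proposition \ref{propkey} gives
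\[
\frac z2\leq\sum_{i=k_1}^k|N_i|\leq C\,\tau(z)\sum_{i=k_1}^k|L_i|\leq 2C\,\tau(z)\,z .
\]
In every case, then, $\tau(z)\geq\tau_1$ for a constant $\tau_1>0$ depending only on $f$. Since $u^\alpha/v^\alpha\leq\eta_0$, it suffices to take $\eta_0\leq\tau_1/2$.
\end{proof}

\subsection*{Proof of Theorem \ref{thmC}}
Take $\eta_0\leq\tau_0$ small enough for Lemma \ref{lemcover}, and recall that $K'=L_\kappa=[u',v']$.

The interval $M=[0,u']$ is a left margin of $K'$. It is contained in $M_\kappa$, because $L_{\kappa-1}$ lies on the left of $0$. By \eqref{eqnofixed}, $F_\kappa^{-1}(M)\subset[0,u]$. Proposition \ref{propkey} with $z=0$ gives
\[
u'\leq C(u/v)^\alpha|K'|\leq C(u/v)^\alpha v',
\]
which is the first inequality.

For the second, note that $2v'<2u\leq v$, and apply Lemma \ref{lemcover} with $k=\kappa$ and $z=2v'$. We get $(2v')^\beta\geq C^{-1}v^\alpha$. This proves Theorem \ref{thmC}, and with it Theorem \ref{thmA}. \qed

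\subsection*{Proof of Theorem \ref{thmB}}
The reflection allowed in Section \ref{secprel} preserves bounded type. In view of Theorem \ref{thmA}, we may assume that $\beta=1<\alpha$. We show that the existence of the gap $J$ forces the partial quotients of $\rho$ to be unbounded.

Consider the sequence $K_i$ of Section \ref{secred}. By \eqref{eqrates}, there is $C_1\geq0$ such that
\[
g_i:=\alpha s_i-s_{i+1}+C_1\geq1\qquad\text{for all } i.
\]
The partial sums of $\sum_i\alpha^{-i-1}g_i$ telescope, and they are bounded because $s_i>0$. Since $h_i\geq\alpha^i$, it follows that
\begin{equation}\label{eqsmall}
h_i/g_i\longrightarrow\infty .
\end{equation}

Fix a large $i$. Write $K=K_i=[u,v]$, $h=h_i$ and $g=g_i$, and put $F=F_\kappa$ and $y=\min L_{\kappa-1}<0$. Then
\begin{equation}\label{eqtwo}
|K'|\leq e^{g}v^\alpha\qquad\text{and}\qquad |y|\geq C^{-1}v^\alpha .
\end{equation}
The first inequality follows from the definition of $g$. The second is trivial if $|y|>v/2$. Otherwise it is Lemma \ref{lemcover} with $k=\kappa-1$ and $z=2|y|$.

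Let $\varepsilon>0$ be a small constant depending only on $f$, and let $x\leq0$ satisfy
\[
|x|+u^\alpha\leq\varepsilon e^{-g}v^\alpha .
\]
The left margin $M=[\max\{F(x),y\},u']$ of $K'$ is contained in $M_\kappa$, and $F^{-1}(M)\subset[x,u]$. Proposition \ref{propkey} and \eqref{eqtwo} give
\[
|M|\leq Ce^g(|x|+u^\alpha)\leq C\varepsilon v^\alpha<|y| .
\]
Hence $F(x)>y$, and for some constant $C_2>1$
\[
|F(x)|+u^\alpha\leq C_2\,e^g\,(|x|+u^\alpha).
\]

We iterate this estimate starting from $x=0$. Since $u^\alpha=e^{-\alpha h}v^\alpha$, we find that $F^j(0)>y$ for all $j\geq1$ such that
\[
j\,(g+\log C_2)\leq\alpha h-\log(1/\varepsilon).
\]
As $g\geq1$ and $h$ is large, this includes all $1\leq j\leq h/(C_3g)$, where $C_3=1+\log C_2$. For such $j$ we apply $\pi$ to the inequality $F^j(0)>y$. With $n=n(\kappa)$, we obtain from \eqref{eqlevels}
\[
j\,\delta_{n+1}\leq j\,\gamma_\kappa\leq\gamma_{\kappa-1}-\theta<\gamma_{\kappa-1}-\gamma_\kappa=\delta_n<(a_{n+1}+1)\,\delta_{n+1}.
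\]
Therefore $a_{n+1}\geq\lfloor h_i/(C_3g_i)\rfloor$, which tends to infinity with $i$ by \eqref{eqsmall}. So $\rho$ is not of bounded type. \qed

\begin{remark}
Two cases lie outside the results proved here. The first is that of an asymmetric point with an order equal to one and a rotation number of unbounded type. The two rates in \eqref{eqrates} are then equal, and the last proof gives only a necessary arithmetic condition for a wandering interval. The second is that of several asymmetric points. Lemma \ref{lemfree} keeps the left margins away from $0$, but not from another asymmetric point, where the cross-ratio inequality may lose an unbounded amount. We make no claim in either case.
\end{remark}

\end{document}
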